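# Elementary proofs of the Barak–Kelner–Steurer theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak, Kelner and Steurer proved three theorems by rounding sum-of-squares (SOS) relaxations. They concern nonnegative forms on the sphere, analytically sparse vectors in arbitrary subspaces, and sparse vectors planted in random subspaces. We give short direct proofs of all three, without pseudo-distributions or de Finetti theorems. The first follows from the AM–GM inequality and an induction, which also give the SOS degree bound. The second follows from Cauchy–Schwarz and Hölder. The third uses two eigenvector computations and a linear program. The method also improves the approximation factor in the second theorem from $d^{1/3}$ to $d^{1/4+\eta}$, for any fixed $\eta>0$.

## 1. Results and previous work

The paper [BKS] has three headline theorems, and we prove each of them. Sections 2, 3 and 4 are independent of one another and use no lemma of [BKS].

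**Conventions.** Vector norms use counting measure. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. Products, powers, absolute values and inequalities of vectors are entrywise. Running times count real arithmetic operations, with symmetric eigendecompositions and linear programs solved exactly. For $g\ne0$ put
$$\kappa(g)=\|g\|_4^4/\|g\|_2^4 .$$
A vector is *$k$-sparse* if it has at most $k$ nonzero entries. For a $k$-sparse unit vector $f$ and any $u$, Hölder's inequality gives
$$|\langle f,u\rangle|\le k^{1/6}\|u\|_3,\qquad |\langle f,u\rangle|\le k^{1/4}\|u\|_4. \tag{1}$$

### Nonnegative forms

An *SOS proof of degree $D$* that $G\ge0$ on the unit sphere is an identity $G=S+(\|x\|_2^2-1)R$. Here $S$ is a sum of squares of polynomials, and both terms have degree at most $D$.

**Theorem 1** ([BKS, Theorem 1.2]). *Let $n\ge2$ and $0<\varepsilon\le1$. Let $M$ be an $n^t\times n^t$ matrix with nonnegative entries, and put $F(x)=\langle x^{\otimes t},Mx^{\otimes t}\rangle$. In deterministic time $n^{O(t^2\log n/\varepsilon^2)}$ one can find a unit vector $x^*$ such that*
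$$F(x)\le F(x^*)+\varepsilon\|M\|\qquad\text{for all unit }x\in\mathbb R^n .$$
*This inequality has an SOS proof of degree $O(t^2\log n/\varepsilon^2)$. Hence the SOS relaxation of that degree has additive error at most $\varepsilon\|M\|$.*

*Previous proofs.* Liu and Wu [LW, Theorem 8.1] tightened the analysis of [BKS]. Gay and Jeronimo [GJ] treated the product-state version and replaced the semidefinite program by an eigenvalue problem on symmetric powers. All three proofs start from a solution of a large relaxation and take the square root of its diagonal. They compare this with a product vector in Hellinger distance, bound that distance by mutual information, and condition repeatedly to make the mutual information small.

*What is new.* Our proof has no relaxed solution, so there is no approximate independence to establish. We write down a list of candidate vectors and show directly that the best one is nearly optimal.

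*The statement.* The restatement in [BKS, Theorem 3.1] differs from their Theorem 1.2 in two ways.

- Their introduction gives $O(t\log n/\varepsilon^2)$ levels, while the restatement gives $O(t^2\log n/\varepsilon^2)$. These agree for constant degree. We prove the latter, whose dependence on $t$ is essentially optimal under the Exponential-Time Hypothesis [LW].
- We use the norm of the nonnegative matrix $M$, as do [BKS, Theorem 1.2], [LW] and [GJ]. Section 3 of [BKS] instead minimizes the norm over all matrices representing $F$, including those with negative entries. We do not claim that variant. Equation (3.1) of [BKS] also needs a nonnegative representative: two representatives can differ by $y_{11}y_{22}-y_{12}y_{21}$, which does not vanish on symmetric $y$.

### Analytically sparse vectors

**Theorem 2** (strengthens [BKS, Theorems 1.5 and 4.1]). *Let $V\subseteq\mathbb R^n$ have dimension $d\ge1$ and orthogonal projector $P$. A deterministic polynomial-time algorithm finds a nonzero $g\in V$ such that, for every $k$ and every $k$-sparse unit vector $f$,*
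$$\kappa(g)\ge\frac{\|Pf\|_2^{16/3}}{k\,d^{1/3}}.$$

In [BKS], $f$ must be a multiple of a Boolean vector, or close to one in a suitable sense. They also require $\|Pf\|_2^2\ge1-\varepsilon$ for a small constant $\varepsilon$. With $k=\mu n$, their conclusion is $n\kappa(g)=\Omega(1/(\mu d^{1/3}))$.

*Previous proofs.* The authors call this their most technically involved result, and I know of no other proof. Theirs combines three rounding procedures, conditioning, a Hölder inequality for pseudo-expectations and a truncation lemma. Hopkins and Tiegel [HT] give a spectral algorithm for the general $2\to4$ norm. It yields the factor $d^{1/2}$ here, which they note is weaker than [BKS].

*What is new.* One short lemma about top eigenvectors replaces this machinery. The same lemma answers the question in [BKS, Section 7] of whether the result can be improved; see Theorem 4 in Section 5.

### Planted sparse vectors

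**Theorem 3** ([BKS, Theorems 1.4 and 5.1]). *There is an absolute constant $c>0$ with the following property. Let $W$ be the span of $d$ independent standard Gaussian vectors in $\mathbb R^n$, and let $1\le k\le cn\min(1,n/d^2)$. With probability $1-e^{-\Omega(\sqrt n)}$, simultaneously for all $k$-sparse $v\neq0$, a polynomial-time algorithm recovers $v$ up to scale from any basis of $V=W+\mathbb Rv$.*

*Previous proofs.* The proof in [BKS] uses a degree-8 relaxation, the random-subspace certificate of [BBH+, Theorem 7.1], and Kashin's theorem on Euclidean sections. Spectral algorithms were later given in [HSSS] and [MW]. The latter allows denser vectors when $d$ is well above $\sqrt n$. However, both lose logarithmic factors near $d=\sqrt n$, and both fix $v$ before $W$ is drawn.

*What is new.* Our spectral proof has neither restriction. Its only outside input is the standard tail bound for the singular values of a Gaussian matrix.

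## 2. Proof of Theorem 1

After scaling $M$ and replacing it by $(M+M^{\mathsf T})/2$, we may assume that $M$ is symmetric with $\|M\|\le1$, and aim for error $\varepsilon$. Put
$$\eta=\varepsilon/2,\qquad m=\lceil4t\ln n/\varepsilon^2\rceil .$$
For a word $a$ over $[n]$, write $x_a=\prod_jx_{a_j}$, with $x_\emptyset=1$.

**Algorithm.** Let $r$ be a strictly positive probability vector on $[n]$. Set $z=(\sqrt r)^{\otimes t}$ and
$$p(b)=\frac{z_b\,(e^{\eta M}z)_b}{Z}\quad(b\in[n]^t),\qquad Z=\langle z,e^{\eta M}z\rangle .$$
Since $M$ has nonnegative entries, $p$ is a strictly positive distribution on words of length $t$. For each word $a$ with $0\le|a|<t$, let $r^a$ be the distribution under $p$ of the next letter given the prefix $a$. Call the vectors $r^a$ the *children* of $r$.

Starting from the uniform vector, build this tree to depth $m$. Output the vector $x^*=\sqrt r$ that maximizes $F(\sqrt r)$ over all nodes $r$. Each node has at most $n^t$ children, so the time is $n^{O(tm)}$.

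**One step.** Fix a unit vector $x$ and define
$$L_r=\sum_i x_i^2\ln(1/r_i)\ \ge0,\qquad \Delta=\eta\,\bigl(F(x)-F(x^*)-\eta\bigr).$$
We claim that every internal node $r$ satisfies
$$\Delta+\sum_{|a|<t}x_a^2\,L_{r^a}\ \le\ t\,L_r. \tag{2}$$

Let $y$ be real and $\psi$ strictly positive. By AM–GM, $2y_by_c\le y_b^2\psi_c/\psi_b+y_c^2\psi_b/\psi_c$. Multiplying by $M_{bc}\ge0$ and summing gives
$$\langle y,My\rangle\le\sum_by_b^2\,\frac{(M\psi)_b}{\psi_b}.$$
For $\psi=e^{sM}z$, the fraction equals $\frac{d}{ds}\ln\psi_b$. Integrating over $0\le s\le\eta$ gives
$$\eta\langle y,My\rangle\ \le\ \sum_by_b^2\ln\frac{(e^{\eta M}z)_b}{z_b}\ =\ \sum_by_b^2\ln\frac{Z\,p(b)}{z_b^2}. \tag{3}$$
Take $y=x^{\otimes t}$. Since $z_b^2=\prod_j r_{b_j}$ and $p(b)=\prod_j (r^{b_1\dots b_{j-1}})_{b_j}$, inequality (3) reads
$$\eta F(x)\le\ln Z+tL_r-\sum_{|a|<t}x_a^2L_{r^a}.$$
Finally, $e^u\le1+u+u^2$ for $|u|\le1$, so
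$$\ln Z\le Z-1\le\eta F(\sqrt r)+\eta^2\le\eta F(x^*)+\eta^2 .$$
This proves (2).

**Induction.** A node $r$ with $j$ levels below it satisfies $j\Delta\le tL_r$. For $j=0$ this says $L_r\ge0$. For $j\ge1$, inequality (2) and the identity $\sum_{|a|<t}x_a^2=t$ give
$$tL_r\ge\Delta+\sum_{|a|<t}x_a^2\,\frac{(j-1)\Delta}{t}=j\Delta .$$
At the root, $L_r=\ln n$ and $j=m$. Therefore
$$F(x)-F(x^*)\le\eta+\frac{t\ln n}{\eta m}\le\varepsilon .$$

**This argument is an SOS proof.** The tree does not depend on $x$, so each $L_r$ is a sum of squares of degree 2 in $x$. Inequality (3) holds for all real $y$. Its slack is therefore a positive semidefinite quadratic form in $y$, and hence a sum of squares of degree $2t$ in $x$. Each induction step multiplies by squares $x_a^2$ of degree less than $2t$, adds, and uses $\|x\|_2^2=1$. The total degree is at most $2tm$. ∎

*Credit.* Viewing $x^2$ as a probability vector comes from [BKS]. The bound on $\langle y,My\rangle$ is the classical ground-state inequality, as in the Donsker–Varadhan variational formula [DV]. The quantity $L_r$ is the usual multiplicative-weights potential [AHK].

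## 3. Proof of Theorem 2

**Lemma A.** *Given a subspace $V\ne0$ and a tensor $B\in(\mathbb R^n)^{\otimes q}$, one can compute in time $n^{O(q)}$ a list of unit vectors in $V$ with the following property. If $\kappa\le\gamma$ on the list, then*
$$\langle B,z^{\otimes q}\rangle\le\gamma^{q/2}\|B\|_F$$
*whenever $|z|\le x^2$ for some unit vector $x\in V$.*

*Proof.* Replacing $B$ by its entrywise absolute value, we may assume that $B\ge0$ and $z=x^2$. For each $a\in[n]^{q-1}$, find a unit vector $g_a\in V$ maximizing the quadratic form $g\mapsto\sum_iB_{a,i}\,g_i^2$. This is a top-eigenvector computation. Put $g_a$ on the list, and call the maximum $B'_a\geq 0$.

By maximality,
$$\langle B,(x^2)^{\otimes q}\rangle\le\langle B',(x^2)^{\otimes(q-1)}\rangle .$$
By Cauchy–Schwarz, $B'_a\le\|B_{a,\cdot}\|_2\,\|g_a^2\|_2\le\sqrt\gamma\,\|B_{a,\cdot}\|_2$. Hence $\|B'\|_F\le\sqrt\gamma\,\|B\|_F$. Repeat with $B'$ until a scalar remains. ∎

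**Algorithm.** Let $P_1,\dots,P_n$ be the columns of $P$, and let $T=\sum_iP_i^{\otimes4}$. The candidates are:

- an orthonormal basis $u_1,\dots,u_d$ of $V$;
- the nonzero columns $P_i$;
- the list of Lemma A for $V$ and $T$.

Output the candidate with the largest $\kappa$, and call that value $\gamma$.

**Analysis.** We have $\langle P_i,P_j\rangle=P_{ij}$, and the diagonal of $P$ is $\sum_\ell u_\ell^2$. Also $\|u_\ell^2\|_2\le\sqrt\gamma$. Hence
$$\|T\|_F^2=\sum_{i,j}P_{ij}^4=\sum_i\|P_i\|_4^4\le\gamma\sum_iP_{ii}^2=\gamma\Bigl\|\sum_\ell u_\ell^2\Bigr\|_2^2\le\gamma^2d^2. \tag{4}$$

Let $\alpha=\|Pf\|_2$, which we may assume is positive. Put $x=Pf/\alpha$ and $z=x|x|$. By (1),
$$\alpha=\langle f,x\rangle\le k^{1/6}\|x\|_3,\qquad \alpha\|x\|_3^3=\langle f,Pz\rangle\le k^{1/4}\|Pz\|_4 .$$
Thus $\|Pz\|_4\ge\alpha^4k^{-3/4}$. Lemma A and (4) now give
$$\frac{\alpha^{16}}{k^3}\le\|Pz\|_4^4=\langle T,z^{\otimes4}\rangle\le\gamma^2\|T\|_F\le\gamma^3d .$$
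Taking cube roots proves the theorem. ∎

*Credit.* The tensor $T$ and the candidates $P_i$ appear in [BKS], with a randomized version of (4). Lemma A replaces their relaxation, conditioning and Gaussian rounding. Eigenvectors of tensor contractions are also used in [HT].

*Remark.* This argument also gives a constant-degree SOS certificate. It derives $\|Pz\|_4^4\le\gamma^3d$ from the constraints $x\in V$, $\|x\|_2^2=1$ and $x^2\pm z\ge0$. Each step of Lemma A multiplies a nonnegative quadratic form by a square. The initial passage to absolute values is the following identity, where $w=x^2$ and $\sigma$ ranges over $\{\pm1\}^4$:
$$\prod_{j=1}^4w_{i_j}\pm\prod_{j=1}^4z_{i_j}=\frac18\sum_{\sigma_1\sigma_2\sigma_3\sigma_4=\pm1}\ \prod_{j=1}^4(w_{i_j}+\sigma_jz_{i_j}).$$

## 4. Proof of Theorem 3

Let $\mathcal S(U)$ be the space of symmetric $n\times n$ matrices with range in $U$. Let $\Phi(Y)\in\mathbb R^n$ be the diagonal of $Y$ with its mean subtracted from each entry.

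**Algorithm.**

1. Find $Y\in\mathcal S(V)$ with $\|Y\|_F=1$ maximizing $\|\Phi(Y)\|_2$. This is a top singular vector of a linear map.
2. Let $x$ be a unit eigenvector of $Y$ whose eigenvalue has the largest absolute value.
3. Output the $y\in V$ minimizing $\|y\|_1$ subject to $\langle x,y\rangle=1$.

Step 3 is the linear program of [BKS], and our analysis of that step follows theirs.

### The random subspace

We use one standard fact [DS, Theorem II.13]. Let $G$ be an $N\times D$ standard Gaussian matrix with $N\ge D$, and let $s>0$. Then each of the events
$$\sigma_{\max}(G)>\sqrt N+\sqrt D+s,\qquad \sigma_{\min}(G)<\sqrt N-\sqrt D-s \tag{5}$$
has probability at most $e^{-s^2/2}$.

Bounds like the next one are known [BBH+, AHH]. We start from the trace expansion used in [AHH], then compare it with an ordinary Gaussian matrix.

**Lemma B.** *Let $g_1,\dots,g_{D^2}$ be independent standard Gaussian vectors in $\mathbb R^D$. Let $X$ have rows $\operatorname{vec}(g_ig_i^{\mathsf T}-I)$. Then $\|X\|=O(D)$ with probability at least $1-e^{-2D}$.*

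*Proof.* Take independent copies $g_i'$, and put $a_i=(g_i+g_i')/\sqrt2$ and $b_i=(g_i-g_i')/\sqrt2$. These are independent standard Gaussian vectors, and
$$g_ig_i^{\mathsf T}-g_i'g_i'^{\mathsf T}=a_ib_i^{\mathsf T}+b_ia_i^{\mathsf T}.$$
Let $Z$ have rows $a_i\otimes b_i$. By Jensen's inequality and the triangle inequality,
$$\mathbb E\|X\|^{2D}\le4^D\,\mathbb E\|Z\|^{2D}\le4^D\,\mathbb E\operatorname{tr}(ZZ^{\mathsf T})^D=4^D\sum_{i_1,\dots,i_D}h(i_1,\dots,i_D)^2,$$
where $h(i_1,\dots,i_D)=\mathbb E\,\langle a_{i_1},a_{i_2}\rangle\cdots\langle a_{i_D},a_{i_1}\rangle$.

We have $h\ge0$, because every monomial in independent standard Gaussians has nonnegative mean. Also, $h$ depends only on the partition $\pi$ of $[D]$ that records which indices are equal. A partition with $|\pi|$ blocks arises from at most $D^{2|\pi|}$ words over $[D^2]$, and from at least $D^{|\pi|}$ words over $[2D]$. So, for a $2D\times D$ standard Gaussian matrix $H$,
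$$\sum_{i_1,\dots,i_D}h^2\le\sum_\pi\bigl(D^{|\pi|}h(\pi)\bigr)^2\le\Bigl(\sum_\pi D^{|\pi|}h(\pi)\Bigr)^2\le\bigl(\mathbb E\operatorname{tr}(HH^{\mathsf T})^D\bigr)^2 .$$
Integrating the tail bound (5) gives $\mathbb E\operatorname{tr}(HH^{\mathsf T})^D\le D\,\mathbb E\|H\|^{2D}\le(CD)^D$ for an absolute constant $C$. Thus $\mathbb E\|X\|^{2D}\le(2CD)^{2D}$, and Markov's inequality finishes the proof. ∎

Write $W$ as the column space of an $n\times d$ Gaussian matrix $G$ with rows $g_i$. Put $D=\max(d,\lceil\sqrt n\rceil)$. The hypothesis on $k$ gives
$$d\le\sqrt c\,n,\qquad n^{-1/2}\le D/n\le2\sqrt{c/k}.$$
The matrix with rows $\operatorname{vec}(g_ig_i^{\mathsf T}-I)$ is a submatrix of one distributed as in Lemma B. So, for small $c$, with probability $1-e^{-\Omega(\sqrt n)}$ it has norm $O(D)$ and, by (5), $\sigma_{\min}(G)\ge\sqrt n/2$. Fix such a $G$. The rest of the proof is deterministic and applies to every $v$.

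Any $Y'\in\mathcal S(W)$ equals $GSG^{\mathsf T}$ with $\|S\|_F\le4\|Y'\|_F/n$. Its diagonal satisfies $Y'_{ii}-\operatorname{tr}S=\langle g_ig_i^{\mathsf T}-I,S\rangle$. Hence $\|\Phi(Y')\|_2=O(D/n)\|Y'\|_F$. Moreover, every vector $u$ satisfies
$$\|u\|_4^2\le\|\Phi(uu^{\mathsf T})\|_2+n^{-1/2}\|u\|_2^2. \tag{6}$$
Set $\delta=1/100$. If $c$ is small enough, then for all $Y'\in\mathcal S(W)$ and $u\in W$,
$$\|\Phi(Y')\|_2\le\frac{\delta^2}{\sqrt k}\|Y'\|_F,\qquad \|u\|_4\le\frac{\delta}{k^{1/4}}\|u\|_2,\qquad \frac1{\sqrt n}\le\frac{\delta^2}{\sqrt k}. \tag{7}$$

### Steps 1 and 2 find a vector correlated with $v$

Normalize $\|v\|_2=1$. By (1) and (7), the projection of $v$ onto $W$ has norm at most $\delta$. So there is a unit vector $w\in V\cap W^\perp$ with $\langle v,w\rangle\ge\sqrt{1-\delta^2}$.

Put $\rho=\|w\|_4^2$. By (1), $k^{-1/2}\le2\rho$. Then (6) and (7) give $\|\Phi(ww^{\mathsf T})\|_2\ge\rho/2$.

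Decompose the maximizer as
$$Y=a\,ww^{\mathsf T}+wu^{\mathsf T}+uw^{\mathsf T}+Y',$$
where $u\in W$, $Y'\in\mathcal S(W)$ and $a^2+2\|u\|_2^2+\|Y'\|_F^2=1$. By maximality and (7),
$$(1-|a|)\,\|\Phi(ww^{\mathsf T})\|_2\le2\|w\|_4\|u\|_4+\|\Phi(Y')\|_2\le2\delta\rho+2\delta^2\rho\le3\delta\rho .$$
Thus $|w^{\mathsf T}Yw|=|a|\ge0.94$.

The eigenvalue $\lambda$ of $x$ therefore satisfies $0.94\le|\lambda|\le1$, and $\|Y-\lambda xx^{\mathsf T}\|_F=\sqrt{1-\lambda^2}<0.35$. It follows that $\langle x,w\rangle^2\ge0.59$. Hence
$$|\langle x,v\rangle|\ge\sqrt{0.59(1-\delta^2)}-\delta>1/2 .$$

### Step 3 recovers $v$

Let $y=\tau v+u$ be feasible, with $0\ne u\in W$. By Hölder's inequality and (7),
$$\|u\|_1\ge\|u\|_2^3/\|u\|_4^2\ge\delta^{-2}\sqrt k\,\|u\|_2 .$$
The part of $u$ on the support of $v$ has $\ell_1$ norm at most $\sqrt k\,\|u\|_2$. Also $\|v\|_1\le\sqrt k$. Therefore
$$\|y\|_1\ge|\tau|\,\|v\|_1+\|u\|_1-2\sqrt k\,\|u\|_2>\|v\|_1\bigl(|\tau|+2\|u\|_2\bigr).$$
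On the other hand, $1=\langle x,y\rangle\le|\langle x,v\rangle|\,(|\tau|+2\|u\|_2)$. So $\|y\|_1>\|v\|_1/|\langle x,v\rangle|$, and $v/\langle x,v\rangle$ is the unique optimum. ∎

## 5. Improving the exponent in Theorem 2

This section is not needed for the three proofs above.

**Theorem 4.** *In the setting of Theorem 2, for every integer $s\ge1$, a deterministic algorithm running in time $n^{O(s)}$ finds a nonzero $g\in V$ with*
$$\kappa(g)\ge\frac{\|Pf\|_2^6}{(s+1)^3\,k\,d^{1/4+3/(4s)}}.$$

*Proof.* Theorem 2 covers $d=1$, so assume $d\ge2$ and $Pf\ne0$. Put $D=d^{1/s}$. We specify candidates as we go, independently of $f$. Let $\gamma$ be the largest value of $\kappa$ among them.

For a subspace $U$ with projector $Q$, let $K(U)=Q\,Q^{\circ3}Q$, where $Q^{\circ3}$ is the entrywise cube. The matrix $Q^{\circ3}$ is a principal submatrix of $Q^{\otimes3}$. So it is positive semidefinite and increases with $U$ in the semidefinite order. Note that $\operatorname{tr}K(U)=\sum_{i,j}Q_{ij}^4$.

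**Splitting $V$.** Let $V_0=V$ and $d_j=\dim V_j$. Let $V_{j+1}$ be spanned by the top $\lfloor d_j/D\rfloor$ eigenvectors of $K(V_j)$ in $V_j$. Put $W_j=V_j\cap V_{j+1}^\perp$. Since $d_{s+1}\le d/D^{s+1}<1$, we get an orthogonal decomposition $V=W_0\oplus\dots\oplus W_s$.

Take as candidates an orthonormal basis of each $V_j$ and the nonzero columns of its projector. By (4), $\operatorname{tr}K(V_j)\le\gamma^2d_j^2$. So the eigenvalues of $K(V_j)$ on $W_j$ are at most
$$\frac{\gamma^2d_j^2}{d_j/D}\le\gamma^2dD=:\lambda .$$
If $R$ is the projector onto $W_j$, monotonicity gives $K(W_j)\preceq R\,K(V_j)\,R\preceq\lambda R$.

**A tensor for each piece.** Fix $W_j\ne0$, with projector $R$ and columns $R_a$. Put $A_{ab}=R\operatorname{diag}(R_aR_b)R$, where $R_aR_b$ is the entrywise product. Since $\sum_aR_aR_a^{\mathsf T}=R$,
$$\sum_{a,b}A_{ab}^2=R\,R^{\circ3}R=K(W_j)\preceq\lambda I .$$
Hence $\sum_{a,b}\|A_{ab}X\|_F^2\le\lambda\|X\|_F^2$ for every matrix $X$.

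Let $B$ be the tensor of order $2s$ with entries $\operatorname{tr}(A_{a_1b_1}\cdots A_{a_sb_s})$. Each product has rank at most $d$. Applying the last inequality $s$ times, starting from $X=R$, gives
$$\|B\|_F^2\le d\sum\|A_{a_1b_1}\cdots A_{a_sb_s}R\|_F^2\le d^2\lambda^s .$$
Add the list of Lemma A for $W_j$ and $B$ to the candidates.

**Conclusion.** Some piece has $\alpha:=\|Rf\|_2\ge\|Pf\|_2/\sqrt{s+1}$. For that piece put $x=Rf/\alpha$, $z=x|x|$, $y=Rz$, and
$$A=\sum_{a,b}z_az_bA_{ab}=R\operatorname{diag}(y^2)R\succeq0 .$$
By Lemma A,
$$\|A\|^s\le\operatorname{tr}A^s=\langle B,z^{\otimes2s}\rangle\le\gamma^s\,d\,\lambda^{s/2},$$
so $\|A\|\le\gamma^2d^{1/2}D^{3/2}$.

By (1), $\|y\|_2\ge\langle y,x\rangle=\|x\|_3^3\ge\alpha^3k^{-1/2}$. Therefore
$$\frac{\alpha^6}{k}\le\|y\|_2^2=\langle y,z\rangle\le\Bigl(\sum_iy_i^2x_i^2\Bigr)^{1/2}=(x^{\mathsf T}Ax)^{1/2}\le\gamma\,d^{1/4}D^{3/4}.$$
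This is the claimed bound on $\gamma$. ∎
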